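\documentclass[aps,pra,amssymb,amsmath,twocolumn]{revtex4-2}
\usepackage{bm}
\usepackage{physics}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Quantum simulation of Ising spins on arbitrary graphs with parallel Rydberg wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that a planar array of Rydberg atoms, driven by one uniform laser field and programmed only by its geometry, can simulate the quantum Ising model on any weighted graph. Existing quantum-wire and gadget embeddings guarantee the classical ground configurations of the target. The present one reproduces its whole quantum Hamiltonian, and hence its spectrum, ground-state amplitudes, and dynamics, without post-selection. The wires are straight and never cross, and the van der Waals interaction is kept between all pairs of atoms. For $N$ spins and accuracy $\epsilon$, the atom number, the slowdown, and the required position accuracy are polynomial in $N/\epsilon$. It follows that the ground-state energy problem of the uniformly driven planar Rydberg Hamiltonian is StoqMA-complete. The polynomials are of high degree, so the result is one of principle and not an experimental proposal.
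\end{abstract}
\maketitle

\section{Introduction} \noindent
Arrays of Rydberg atoms realize quantum Ising magnets of hundreds of spins~\cite{Browaeys2020,Scholl2021,Ebadi2021} and serve as annealers for maximum independent set (MIS) problems~\cite{Ebadi2022}. In their simplest form they have few controls. A single laser field drives all atoms alike, and every coupling is repulsive and fixed by a distance in the plane. It is therefore a basic question which spin models such an array can simulate.

Quantum wires, which are chains of auxiliary atoms, relax the geometric constraint~\cite{Pichler2018,Qiu2020,Kim2022}. Byun, Kim, and Ahn used them to place the tetrahedron, cube, and octahedron graphs in a plane~\cite{Byun2022}. They obtained the MIS configurations, the ground states at zero transverse field, by keeping the events in which all wires were antiferromagnetic (AF). For the octahedron these were 72 of 1574 events. Gadget constructions have since reached arbitrary graphs~\cite{Nguyen2023,Lanthaler2023,Stastny2023}. In the blockade approximation, $O(N^2)$ atoms suffice for $N$ vertices even with uniform detuning~\cite{Liu2026}, and weights can be set by permanently excited anchor atoms~\cite{Lanthaler2024}. With the interaction tails included and local detunings allowed, the classical ground-state problem is NP-complete~\cite{Pichler2018}.

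These guarantees concern the diagonal part of the Hamiltonian. The transverse field is not carried over, and an embedding can produce an exponentially small gap even for a two-vertex graph~\cite{Bombieri2025}. Closest to our aim is the work of Lin~\cite{Lin2026}, who found by a few-mode projection and numerics that one limit of an idealized domain-wall model, with local fields and without tails, inherits the gap of the blockaded target graph. Rigorous simulation and hardness theorems for Ising and other stoquastic Hamiltonians are known~\cite{BH2017,PM2017,CMP2018,WB2025}, but they assume couplings that can be set one by one. Globally driven arrays can also run quantum circuits~\cite{Cesa2023,Werner2026}, with the program stored in a pulse sequence instead of a static Hamiltonian.

Here we show that the static, uniformly driven, planar Rydberg Hamiltonian, with all its tails, contains every transverse-field Ising model as its low-energy sector at polynomial cost. Several ingredients are borrowed. Storing a spin in the two AF orders of a wire is from Ref.~\cite{Nguyen2023}, and using the splitting of a chain doublet as a transverse field is from Ref.~\cite{BH2017}. Domain walls that hop along a chain or are programmed by local fields appear in Refs.~\cite{Chancellor2019,Bombieri2025,WernerXXZ}, and anchors are from Ref.~\cite{Lanthaler2024}. The new ingredient is the coupling mechanism. We shape the wave function of the wall in each wire so that the van der Waals tails, usually a source of error, supply all the couplings, with either sign and without crossings.

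Section~\ref{Model} defines the array and states the theorem. We analyze one and two wires in Sec.~\ref{Spectra} and fix the atom positions in Sec.~\ref{Procedure}. Section~\ref{Results} completes the proof and draws its consequences, and Sec.~\ref{Discussion} discusses the cost and the limitations.

\section{Quantum wires for arbitrary graphs} \label{Model} \noindent
An array of $N'$ atoms at positions $\bm r_i$ in a plane has the Hamiltonian ($\hbar=1$)
\begin{equation} \label{HR}
H_R=\frac{\Omega}{2}\sum_i\sigma_{x,i}-\Delta\sum_i n_i+\sum_{i<j}\frac{C_6\,n_in_j}{|\bm r_i-\bm r_j|^6},
\end{equation}
where $n_i\in\{0,1\}$ is the Rydberg excitation number. We fix a spacing $d$ and use units in which $d=1$ and $U=C_6/d^6=1$. The target is any $N$-spin Hamiltonian
\begin{equation} \label{Htarget}
H(\mu)=\sum_{u<v}J_{uv}Z_uZ_v+\sum_u\big[(b_u-\mu)Z_u-c_uX_u\big],
\end{equation}
with Pauli operators $X_u$ and $Z_u$, $|J_{uv}|,|b_u|\le1$, and $0\le c_u\le1$. Every transverse-field Ising model takes this form after rescaling and conjugation by suitable $Z_u$. The uniform field $\mu$ is the one to be swept.

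Each spin is represented by a straight wire of an even number $L$ of atoms, and each wire atom has one anchor beside it, as listed in Table~\ref{Tab1}. The encoding $\mathcal E$ is the isometry that excites all anchors and maps the states $Z=\pm1$ of each spin to
\begin{equation} \label{code}
\ket{\uparrow}\mapsto\ket{1010\cdots10},\qquad \ket{\downarrow}\mapsto\ket{0101\cdots01}.
\end{equation}
The working detuning is the same for all targets,
\begin{equation}
\Delta_0=\zeta(6)+s\approx2.286,\quad s=\sum_{y\in\mathbb Z}\frac{1}{(1+y^2)^3}\approx1.269 .
\end{equation}

\textit{Theorem}: Given $J_{uv}$, $b_u$, $c_u$, and $0<\epsilon<1$, one can compute in time ${\rm poly}(N/\epsilon)$ a planar array of ${\rm poly}(N/\epsilon)$ atoms at least $0.96$ apart, numbers $\Omega,\lambda,\kappa$ between $1/{\rm poly}(N/\epsilon)$ and $1$, and an offset $E_0(\mu)$, with the following property. For every $|\mu|\le N/\epsilon$ and $\Delta=\Delta_0+\kappa\mu$, there is an isometry $T$ onto the span of the $2^N$ lowest eigenstates of $H_R$ such that
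\begin{equation} \label{main}
\begin{gathered}
\|T^\dagger(H_R-E_0)T-\lambda H(\mu)\|\le\lambda\epsilon,\\
\|T-\mathcal E\|\le\epsilon .
\end{gathered}
\end{equation}
All other levels of $H_R$ lie at least $\lambda/\epsilon$ above these.

The mechanism is as follows. Seen from a distance, the two AF orders have the same Rydberg density and differ only by fractional excitations, or charges, at the ends of the wire. The interior of a wire thus carries no spin-dependent charge, and other wires can interact across it. A spin flips when a domain wall travels from one end of its wire to the other. The wall is alternately of type $00$ and $11$, so its charge alternates in sign. We keep the wall near the ends but give it a small amplitude everywhere. The wires are staggered so that wire $v$ passes the right end of each wire $u<v$. If the wall of $v$ prefers one type at that place, the two spins acquire a coupling of the corresponding sign.

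\begin{table}
\caption{Atom positions for $u=1,\dots,N$ and $j=1,\dots,L$. The target enters only through $t_{uj}\in[3/4,5/4]$, so each anchor distance is within $5\%$ of $d$.}
\begin{ruledtabular}
\begin{tabular}{ll}
Atom & Position [$d$]\\
\hline
Wire atom $(u,j)$ & $\bm r_{uj}=(u\ell+j,\;u\rho)$\\
Its anchor & $\bm r_{uj}+\big(0,\;(-1)^jt_{uj}^{-1/6}\big)$\\
\end{tabular}
\end{ruledtabular}
\label{Tab1}
\end{table}

All scales are set by $K$, the smallest even integer above $C_0N/\epsilon$, where $C_0$ is a large absolute constant:
\begin{equation} \label{scales}
\begin{aligned}
&\rho=K^{90},\qquad \ell=K^3\rho,\qquad L=2m=6K\ell,\\
&M=K^7m=3K^{11}\rho,\qquad g=K^{19}\rho^{-6},\\
&h=\Omega/2=gLM=18K^{34}\rho^{-4},\\
&\lambda=\frac{1}{256M(K\rho)^5}=\frac{K^{-16}\rho^{-6}}{768},\quad \kappa=24K^7\lambda .
\end{aligned}
\end{equation}
Constants in $O(\cdot)$ are absolute, and $o(1)$ refers to $K\to\infty$. It suffices to prove Eq.~\eqref{main} with errors $O(\lambda/K)=O(K^{-17}\rho^{-6})$ and $O(1/K)$. We write the drive as $-h\sum_i\sigma_{x,i}$. This amounts to conjugation by $\prod_i(-1)^{n_i}$, which is constant on the code space.

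\section{Domain-wall spectra} \label{Spectra} \noindent
In this section the wire atoms have individual detunings, which the anchors will supply later. On one wire, let $x_j=n_j$ for odd $j$ and $x_j=1-n_j$ for even $j$. The wall state $\ket k$, $0\le k\le L$, has $x_j=1$ exactly for $j\le k$. The code words in Eq.~\eqref{code} are $\ket L$ and $\ket0$.

\textit{Undriven wire}: We continue the wire by fictitious frozen atoms, with $x_j=1$ for $j\le0$ and $x_j=0$ for $j>L$, and choose the detunings
\begin{equation} \label{delta0}
\delta^0_j=\zeta(6)-\sum_{i\notin[1,L]}\frac{n_i}{|i-j|^6}.
\end{equation}
Since $n_0=n_{L+1}=0$, the sum is less than $2[\zeta(6)-1]<0.035$.

\textit{Lemma 1}: Up to a constant, the classical energy $E_{\rm w}(x)$ of an isolated wire with detunings $\delta_j^0$ is zero on the wall states and exceeds $0.96$ on all other configurations.

\textit{Proof}: Up to a constant, the energy is $\sum(n_i-\frac12)(n_j-\frac12)|i-j|^{-6}$, summed over pairs with at least one real atom. For $r=|i-j|$ we have $(n_i-\frac12)(n_j-\frac12)=(-1)^r[\frac14-\frac12(x_i-x_j)^2]$. So we may take
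\begin{equation}
E_{\rm w}=\frac12\sum_{r\ge1}\frac{(-1)^{r+1}}{r^6}(D_r-r),
\end{equation}
where $D_r$ counts the $j\in\mathbb Z$ with $x_j\ne x_{j+r}$. The number of walls, $w=D_1$, is odd. The variable $x$ changes along each residue class modulo $r$, and each wall separates $r$ pairs at distance $r$, so $r\le D_r\le rw$. Hence $E_{\rm w}=0$ for $w=1$, while for $w\ge3$
\begin{equation*}
E_{\rm w}\ge\frac{w-1}{2}\Big(1-\sum_{r\ \rm even}r^{-5}\Big)\ge1-\frac{\zeta(5)}{32}>0.96 .\quad\square
\end{equation*}

\textit{Driven wire}: The states $\ket k$ and $\ket{k'}$ differ on $|k-k'|$ atoms, so within their span the drive moves the wall by one site. We prescribe the ground state of the wall and read off the potential that produces it. Let $\lambda/K^2\le\gamma\le\lambda$. Let $a(k)$ be supported on $m+1<k<L$, with $|a(k)|\le1/2$ and $\sum_k(-1)^ka(k)=0$. Define positive amplitudes by
\begin{equation} \label{f}
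\begin{aligned}
&f_0^2=f_L^2=F\equiv M-m+1,\quad f_m=\theta\equiv\frac{2\gamma}{gL},\\
&f_k^2=1+(-1)^ka(k)\quad\text{for all other }k .
\end{aligned}
\end{equation}
Each half of the wire, $k>m$ or $k<m$, has $\sum f_k^2=M$. Let $\ket{\psi_\pm}$ be the normalized restrictions of $\ket f=\sum_kf_k\ket k$ to these halves, and let $\mathcal S=\ket{\psi_+}\bra{\uparrow}+\ket{\psi_-}\bra{\downarrow}$. Because $F/M\ge1-K^{-7}$, the states $\ket{\psi_\pm}$ are within $O(K^{-7/2})$ of the code words. With $f_{-1}=f_{L+1}=0$, the wall Hamiltonian is
\begin{equation} \label{Hw}
\begin{gathered}
H_{\rm w}=-h\sum_{k=1}^L\big(\ket k\bra{k-1}+{\rm h.c.}\big)+\sum_{k=0}^LP^0(k)\ket k\bra k,\\
P^0(k)=h(f_{k-1}+f_{k+1})/f_k .
\end{gathered}
\end{equation}

\textit{Lemma 2}: The lowest level of $H_{\rm w}$ is $0$, the next is at most $2\gamma$, and all others are at least $g$. There is an isometry $\mathcal V$ onto the lowest doublet with $\|\mathcal V-\mathcal S\|=O(\gamma/g)$ and
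\begin{equation} \label{doublet}
\mathcal V^\dagger H_{\rm w}\mathcal V=\gamma(1-X)+O(\gamma^2/g).
\end{equation}
Moreover, $\sum_kP^0(k)=O(\rho^{-2})$.

\textit{Proof}: With $\ket{\xi_k}=\ket k/f_k-\ket{k-1}/f_{k-1}$, we have $H_{\rm w}=h\sum_{k=1}^Lf_{k-1}f_k\ket{\xi_k}\bra{\xi_k}$. Thus $H_{\rm w}\ge0$, and $\ket f$ spans its kernel. Let $\Pi$ project onto $f^\perp$, and put $\ket{\eta_k}=\Pi\sum_{i\ge k}f_i\ket i$. Then $\langle\xi_k|\eta_l\rangle=\delta_{kl}$, so these are dual bases of $f^\perp$, and on that space
\begin{equation} \label{inverse}
H_{\rm w}^{-1}=\sum_{k=1}^L\frac{\ket{\eta_k}\bra{\eta_k}}{hf_{k-1}f_k}.
\end{equation}
Let $\ket\chi=(\ket{\psi_+}-\ket{\psi_-})/\sqrt2$. The two central vectors obey $\ket{\eta_m}+\ket{\eta_{m+1}}=\sqrt{2M}\ket\chi$ and $\ket{\eta_m}-\ket{\eta_{m+1}}=\theta\,\Pi\ket m$. Since $f_{m\pm1}=1$, they contribute
\begin{equation*}
\frac{M}{h\theta}\ket\chi\bra\chi+\frac{\theta}{2h}\Pi\ket m\bra m\Pi
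\end{equation*}
to Eq.~\eqref{inverse}. Each of the other $L-2$ terms has $f_{k-1}f_k\ge1/2$ and $\|\eta_k\|^2\le\|f\|^2/4\le(2M+1)/4$. Therefore
\begin{equation} \label{rankone}
H_{\rm w}^{-1}=\frac{\ket\chi\bra\chi}{2\gamma}+Y,\qquad 0\le Y\le\frac{LM}{h}=\frac1g .
\end{equation}
By the min-max principle, the largest eigenvalue lies between $1/(2\gamma)$ and $1/(2\gamma)+1/g$, and the others are at most $1/g$. Projecting the eigenvalue equation onto $\chi^\perp$ shows that the leading eigenvector has a component of norm at most $2\gamma/g$ there. The normalized ground state is within $\theta$ of $(\ket{\psi_+}+\ket{\psi_-})/\sqrt2$. Let $\mathcal V$ map $(\ket\uparrow\pm\ket\downarrow)/\sqrt2$ to the ground state and to this eigenvector, respectively. This gives the claims about the doublet.

Finally, $P^0(k)=O(h)$ except at three sites. At $k=1$ and $L-1$ it is $O(h\sqrt M)$, and $P^0(m)=hLg/\gamma$. The sum is $O(K^{75}\rho^{-3})=O(\rho^{-2})$. $\square$

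\textit{Two wires}: For $u<v$ let $p=v-u$ and $R=p\rho$. Atoms $(u,j)$ and $(v,j')$ interact with strength $V_p(j-j')$, where
\begin{equation}
V_p(y)=\big[(y-p\ell)^2+R^2\big]^{-3},\quad\sum_yV_p(y)=O(R^{-5}).
\end{equation}
The part of the interaction that is bilinear in $x$ is $\sum_{j,j'}(-1)^{j+j'}V_p(j-j')x_{uj}x_{vj'}$. On wall states it equals $W_{uv}=\mathcal W[V_p]$, where
\begin{equation}
\mathcal W[\varphi](k,k')=\sum_{j=1}^k\sum_{j'=1}^{k'}(-1)^{j+j'}\varphi(j-j').
\end{equation}
The next lemma says that only the walls and the wire ends contribute.

\textit{Lemma 3}: Let $\tilde\varphi(y)=(-1)^y\varphi(y)$ and
\begin{equation*}
\mathcal C[\varphi](k,k')=\tilde\varphi(k-k')-\tilde\varphi(k)-\tilde\varphi(-k')+\tilde\varphi(0).
\end{equation*}
Then $W_{uv}=\frac14\mathcal C[V_p]+O(R^{-7})$ uniformly in $k$ and $k'$. In particular, $\|W_{uv}\|=O(R^{-6})$.

\textit{Proof}: Let $\nabla^2\varphi(y)=\varphi(y+1)-2\varphi(y)+\varphi(y-1)$. The mixed backward difference of $\tilde\varphi(j-j')$ in $j$ and $j'$ is $(-1)^{j+j'}(4\varphi+\nabla^2\varphi)(j-j')$. Summing it gives $\mathcal C[\varphi]=\mathcal W[4\varphi+\nabla^2\varphi]$. Using this identity twice,
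\begin{equation*}
\mathcal W[V_p]=\tfrac14\mathcal C[V_p]-\tfrac1{16}\mathcal C[\nabla^2V_p]+\tfrac1{16}\mathcal W[\nabla^4V_p].
\end{equation*}
Finite differences are averages of derivatives, so $|\nabla^2V_p|\le\sup|V_p''|=O(R^{-8})$ and $\sum_y|\nabla^4V_p|\le\int|V_p''''|\,dy=O(R^{-9})$. The last term is thus $O(LR^{-9})$, and $L\le\rho^2\le R^2$. $\square$

\section{Programming procedure} \label{Procedure} \noindent
We choose in turn the wall amplitudes, the wall potentials, the detunings, and the anchor positions. Each choice depends only on earlier ones. Quantities of wire $u$ now carry the index $u$, and we set $\gamma_u=\lambda\max(c_u,K^{-2})$.

\textit{Couplings}: For $1\le p<3K$, let $B_p$ be the block of $\ell$ wall positions with $-\ell/2<k-(L-p\ell)\le\ell/2$. On wire $v$, block $B_p$ faces the right end of wire $v-p$. Define
\begin{equation} \label{auv}
a_{uv}=\frac{16M^2\lambda J_{uv}}{F\Lambda_{v-u}},\qquad\Lambda_p=\sum_{k\in B_p}V_p(L-k).
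\end{equation}
The $2R$ central terms give $\Lambda_p\ge R^{-5}/4$. With $R\le K\rho$ and $F\ge M/2$, this shows that $|a_{uv}|\le1/2$. We let $a_v(k)=a_{v-p,v}$ on $B_p$ for $p<v$. On the $2K$ blocks with $p\ge K$, we give $a_v$ the constant value in $[-1/2,0]$ for which
\begin{equation} \label{charge}
\sum_ka_v(k)=-K\ell/2 .
\end{equation}
Elsewhere $a_v=0$. Since $\ell$ is even, $a_v$ meets the conditions above Eq.~\eqref{f}.

The states $\ket{\psi_\pm}$ have disjoint supports. A function $\varphi(k)$ of the wall position therefore acts on them as
\begin{equation} \label{z}
\begin{gathered}
\mathcal S_u^\dagger\varphi\,\mathcal S_u={\rm const}+Z_u\sum_kz_u(k)\varphi(k),\\
z_u(k)=\sgn(k-m)f_{u,k}^2/(2M),
\end{gathered}
\end{equation}
where $\sgn0=0$, $\sum_kz_u=0$, and $\sum_k|z_u|=1$. Likewise $W_{uv}$ acts as
\begin{equation} \label{Wlogical}
{\rm const}+b_{uv}Z_u+b_{vu}Z_v+\tilde J_{uv}Z_uZ_v ,
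\end{equation}
with coefficients bounded by $\|W_{uv}\|$.

\textit{Lemma 4}: $\sum_{u<v}|\tilde J_{uv}-\lambda J_{uv}|=O(\lambda/K)$.

\textit{Proof}: Terms of $W_{uv}$ that depend on only one wall drop out of $\tilde J_{uv}$, since $\sum_kz_u=0$. Put $q_u(k)=(-1)^kz_u(k)$ and $\langle q,q'\rangle=\sum_{k,k'}q(k)q'(k')V_p(k-k')$. Lemma~3 gives
\begin{equation*}
\tilde J_{uv}=\tfrac14\langle q_u,q_v\rangle+O(R^{-7}).
\end{equation*}
We split $q_u=q^{\rm e}+q^{\rm o}+\alpha_u$. The end part is $q^{\rm e}=F(\delta_{kL}-\delta_{k0})/(2M)$, the oscillating part is $q^{\rm o}=(-1)^k\sgn(k-m)/(2M)$ on $0<k<L$, and $\alpha_u=a_u/(2M)$. There are four kinds of terms.

(i) An alternating sum of a positive unimodal sequence over an interval is at most twice its maximum in magnitude. So the terms containing $q^{\rm o}$ are $O(R^{-6}/M)$.

(ii) The ends of the two wires are at least $p\ell$ apart horizontally, so $\langle q^{\rm e},q^{\rm e}\rangle=O(p^{-6}\ell^{-6})$.

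(iii) Since $|\alpha_u|\le1/(4M)$, we have $\langle\alpha_u,\alpha_v\rangle=O(LR^{-5}/M^2)$.

(iv) In $\langle q^{\rm e},\alpha_v\rangle$, the terms with $k=L$ and $k'\in B_p$ sum to $Fa_{uv}\Lambda_p/(4M^2)=4\lambda J_{uv}$. All its other terms, and all terms of $\langle\alpha_u,q^{\rm e}\rangle$, have $|k-k'-p\ell|\ge\ell/2$. They sum to $O(\ell^{-5}/M)$.

Each $p$ occurs for fewer than $N\le K$ pairs, so the total error is of order
\begin{equation*}
\frac{K}{\rho^7}+\frac{K}{M\rho^6}+\frac{K}{\ell^6}+\frac{KL}{M^2\rho^5}+\frac{K^2}{M\ell^5}=O(K^{-17}\rho^{-6}).\quad\square
\end{equation*}

\textit{Fields and detunings}: The longitudinal fields come from a step in the wall potential,
\begin{equation} \label{beta}
\begin{gathered}
P_u(k)=P_u^0(k)+\beta_u\sgn(k-m),\\
\beta_u=\lambda b_u-\sum_{v\ne u}b_{uv}=O(\rho^{-6}).
\end{gathered}
\end{equation}
To realize it, we require the detunings
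\begin{align} \label{delta}
\delta_{uj}={}&\delta_j^0+(-1)^j\big[P_u(j)-P_u(j-1)\big]\nonumber\\
&+\sum_{v\ne u}\ \sum_{j'\ \rm even}|\bm r_{uj}-\bm r_{vj'}|^{-6},
\end{align}
which equal $\delta_j^0+O(\rho^{-2})$. The last term cancels exactly the part of the interwire interaction that is linear in $x$. Up to a constant, the classical energy of the wires is then
\begin{align} \label{Ecl}
E(x)={}&\sum_uE_{\rm w}(x_u)+\sum_{u,j}\big[P_u(j)-P_u(j-1)\big]x_{uj}\nonumber\\
&+\sum_{u<v}\sum_{j,j'}(-1)^{j+j'}V_{v-u}(j-j')\,x_{uj}x_{vj'} .
\end{align}
For every configuration, the second sum is $O(K\rho^{-2})$ and the third is $O(KL\rho^{-5})$. Both are $o(1)$.

\textit{Anchors}: Let $A_{uj}(t)$ be the total interaction of wire atom $(u,j)$ with all anchors. When the anchors are excited, this atom sees the detuning $\Delta-A_{uj}(t)$.

\textit{Lemma 5}: There are $t_{uj}\in[3/4,5/4]$ with $\Delta_0-A_{uj}(t)=\delta_{uj}$ for all $u,j$. At $\Delta=\Delta_0$, exciting an anchor lowers the classical energy by more than $1/2$, whatever the state of the other atoms.

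\textit{Proof}: We seek a fixed point of $\Phi(t)=t+\Delta_0-\delta-A(t)$ in the cube $\|t-1\|_\infty\le1/4$. The anchor of $(u,i)$ contributes $[(i-j)^2+t_{ui}^{-1/3}]^{-3}$ to $A_{uj}$. The derivative of this term is $[1+(i-j)^2t_{ui}^{1/3}]^{-4}$, which equals $1$ for $i=j$. The anchors of other wires add $O(\rho^{-5})$ to $A_{uj}$ and to the absolute row sums of its Jacobian. As $t_{ui}^{1/3}>0.9$, the Lipschitz constant of $\Phi$ in the maximum norm is at most
\begin{equation*}
2\sum_{y\ge1}(1+0.9y^2)^{-4}+o(1)<0.16+o(1)<\tfrac15 .
\end{equation*}
At $t=1$, the value of $A_{uj}$ lies between $s-(s-1)/2-o(1)$ and $s+o(1)$, because one end of the wire is at least $m$ sites away. The required value $\Delta_0-\delta_{uj}$ is within $0.035+o(1)$ of $s$. Hence $\|\Phi(1)-1\|_\infty<0.17+o(1)<1/5$. Since $\frac15+\frac15\cdot\frac14=\frac14$, the map $\Phi$ is a contraction of the cube into itself.

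An anchor interacts with the atoms of its own wire by at most $5s/4<1.59$. Consecutive anchors lie on opposite sides of the wire and are more than $2$ apart, so the other anchors of that wire add at most $2/64+2[\zeta(6)-1]<0.07$. The remaining atoms add $o(1)$. The total is below $\Delta_0-1/2$. $\square$

The array is now fixed. It has $N'=2NL\le12K^{95}$ atoms, and no distance is smaller than $(5/4)^{-1/6}>0.96$.

\section{Results} \label{Results} \noindent
We prove the theorem by projecting twice, first onto the wall states and then onto the doublets. The tool is a standard first-order estimate (see Ref.~\cite{BH2017}). We include its proof because we need an error that involves only the off-diagonal block of the perturbation.

\textit{Lemma 6}: Let $H$ be Hermitian, $\mathcal I$ an isometry, $Q=1-\mathcal I\mathcal I^\dagger$, and $H_0=\mathcal I^\dagger H\mathcal I$. Suppose that $QHQ\ge\Gamma Q$, $\|H_0\|\le\Gamma/4$, and $\omega=\|QH\mathcal I\|\le\Gamma/4$. Then the lowest ${\rm rank}\,\mathcal I$ levels of $H$ lie at least $\Gamma/4$ below the others, and there is an isometry $T$ onto their span with
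\begin{equation*}
\|T-\mathcal I\|\le3\omega/\Gamma,\qquad\|T^\dagger HT-H_0\|\le5\omega^2/\Gamma .
\end{equation*}

\textit{Proof}: By Weyl's inequality these levels lie in $[-\Gamma/2,\Gamma/2]$, and the others are at least $3\Gamma/4$. By polar decomposition, choose $T$ so that $C=\mathcal I^\dagger T\ge0$. Put $S=QT$ and $\tilde H=T^\dagger HT$. The two blocks of $HT=T\tilde H$ read
\begin{equation*}
QHQS=S\tilde H-QH\mathcal IC,\quad H_0C+\mathcal I^\dagger HS=C\tilde H .
\end{equation*}
The first gives $\Gamma\|S\|\le\Gamma\|S\|/2+\omega$, so $\|S\|\le2\omega/\Gamma$. From $C^2+S^\dagger S=1$ we get $\|1-C\|\le\|S\|^2$, and so $\|T-\mathcal I\|\le\|S\|+\|S\|^2\le3\omega/\Gamma$. The second gives $\tilde H-H_0=(1-C)\tilde H-H_0(1-C)+\mathcal I^\dagger HS$, whose norm is at most $\frac34\Gamma\|S\|^2+\omega\|S\|\le5\omega^2/\Gamma$. $\square$

\textit{From atoms to walls}: Let $\mathcal I$ be the inclusion of the wall space, in which all anchors are excited and each wire $u$ is in a wall state $\ket{k_u}$. We use the energy origin of Eq.~\eqref{Ecl}. At $\Delta_0$, configurations in the wall space have classical energy $o(1)$. Other configurations with all anchors excited have energy above $0.96-o(1)$, by Lemma~1. The rest have energy above $1/2-o(1)$, as is seen from Lemma~5 by exciting the missing anchors one at a time. The drive and the detuning shift have total norm at most $(h+\kappa|\mu|)N'=o(1)$. So Lemma~6 applies with $\Gamma=0.4$.

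To bound $\omega$, consider the $0$--$1$ matrix $Q(\sum_i\sigma_{x,i})\mathcal I$. Its column sums are at most $N'$. We claim that its row sums are at most two. A configuration one flip away from the wall space has either one unexcited anchor or one faulty wire, and the flip must repair that defect. In the second case, any two repairs $\ket k\ne\ket{k'}$ differ on two atoms, so $|k-k'|=2$, and there cannot be three. The Schur test now gives
\begin{equation} \label{leak}
\omega^2\le2h^2N'=O(K^{73}\rho^{-7})=O(\lambda/K).
\end{equation}

The state $\ket k$ has $m+[1-(-1)^k]/2$ Rydberg atoms. Using Eq.~\eqref{Ecl} and dropping a constant, we obtain an isometry $T_1$ onto the low-energy space of $H_R$, with $\|T_1-\mathcal I\|=O(1/K)$ and
\begin{equation} \label{H1}
T_1^\dagger H_RT_1=\sum_uH_{{\rm w},u}+W+O(\lambda/K),
\end{equation}
where
\begin{equation*}
W=\sum_{u<v}W_{uv}+\sum_u\Big[\beta_u\sgn(k_u-m)+\frac{\kappa\mu}{2}(-1)^{k_u}\Big].
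\end{equation*}
By Lemma~3, Eq.~\eqref{beta}, and $|\mu|\le K$, we have $\|W\|=O(K\rho^{-6})$.

\textit{From walls to spins}: Write $\mathcal V=\bigotimes_u\mathcal V_u$ and $\mathcal S=\bigotimes_u\mathcal S_u$. By Lemma~2, the operator $\sum_uH_{{\rm w},u}$ preserves the range of $\mathcal V$. It is at most $2N\lambda$ there and at least $g$ on the complement. The other terms of Eq.~\eqref{H1} have norm $O(K^{-18}g)$. Lemma~6 therefore applies to Eq.~\eqref{H1}, with the isometry $\mathcal V$, $\Gamma=g/2$, and $\omega=O(K\rho^{-6})$. It yields $T_2$ with $\|T_2-\mathcal V\|=O(K^{-18})$ and an energy error
\begin{equation} \label{second}
O(K^2\rho^{-12}/g)=O(\lambda/K).
\end{equation}
Since $\|\mathcal V-\mathcal S\|=O(N\lambda/g)=O(K^{-34})$, we may replace $\mathcal V^\dagger W\mathcal V$ by $\mathcal S^\dagger W\mathcal S$ within the same error.

It remains to collect the terms, up to constants and a total error $O(\lambda/K)$. Equation~\eqref{doublet} gives $-\lambda\sum_uc_uX_u$. Lemma~4 gives $\lambda\sum_{u<v}J_{uv}Z_uZ_v$. Equations~\eqref{Wlogical} and \eqref{beta} give $\lambda\sum_ub_uZ_u$. By Eq.~\eqref{z}, the operator $(-1)^{k_u}$ acts as $Z_u\sum_kq_u(k)$. The parts $q^{\rm e}$ and $q^{\rm o}$ are odd under $k\to L-k$, so this sum is $-K\ell/(4M)=-2\lambda/\kappa$ by Eq.~\eqref{charge}. The detuning shift thus gives $-\lambda\mu\sum_uZ_u$.

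Hence $T=T_1T_2$ maps onto the $2^N$ lowest levels and satisfies the first line of Eq.~\eqref{main}. The second line follows from $\|\mathcal I\mathcal S-\mathcal E\|=O(NK^{-7/2})$. The remaining levels are at least $g/8\ge\lambda/\epsilon$ higher.

All quantities in Sec.~\ref{Procedure} other than $t$, and the constants that make up $E_0$, are explicit expressions with polynomially many terms. The iteration of $\Phi$ converges geometrically to $t$. Errors of size $\nu$ in the coordinates, in $\Omega$, and in $\Delta$ change $H_R$ by $O(N'\nu)$ in norm. For $\nu\le\lambda/(KN')$ they are absorbed in Eqs.~\eqref{leak} and \eqref{H1}, so $O(\log K)$ digits suffice. This proves the theorem. $\square$

We now list its consequences.

\textit{Spectrum and ground state}: By Weyl's inequality, each of the $2^N$ lowest eigenvalues of $(H_R-E_0)/\lambda$ is within $\epsilon$ of the corresponding eigenvalue of $H(\mu)$. Suppose that $H(\mu)$ has a unique ground state $\ket\psi$ with gap $\Gamma_H\ge4\epsilon$. Then the array has a gap of at least $\lambda\Gamma_H/2$, and standard eigenvector perturbation puts its ground state within $O(\epsilon+\epsilon/\Gamma_H)$ of $\mathcal E\ket\psi$. In particular, if a sweep of $\mu$ has an inverse-polynomial gap, so does the corresponding sweep of the global detuning on one fixed array. The embedding adds no exponential bottleneck of the kind found in Ref.~\cite{Bombieri2025}.

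\textit{Dynamics and readout}: The range of $T$ is invariant under $H_R$, so Eq.~\eqref{main} and Duhamel's formula give
\begin{equation}
\big\|e^{-i(H_R-E_0)\tau/\lambda}\mathcal E-\mathcal Ee^{-iH(\mu)\tau}\big\|\le(2+|\tau|)\epsilon .
\end{equation}
A quench from a spin configuration is thus simulated by a quench from a classical pattern of Rydberg excitations. For any state in the range of $T$, a measurement finds all wires simultaneously in AF states with probability at least $1-\epsilon^2$. No events need to be discarded, and each spin is read from the first atom of its wire.

\textit{Platonic graphs}: The model of Ref.~\cite{Byun2022} has an interaction $U_Gn_un_v$ on each edge of a graph $G$, a Rabi frequency $\Omega_G$, and a detuning $\Delta_G$. Let $G$ be regular of degree $D$, and take $U_G=1$ and $0\le\Omega_G\le2$. Up to a constant and the sign of $X_u$, this is Eq.~\eqref{Htarget} with $J_{uv}=1/4$ on the edges, $b_u=0$, $c_u=\Omega_G/2$, and $\mu=\Delta_G/2-D/4$. For each of the five Platonic graphs, or any fullerene graph, one array therefore covers the whole line of the phase diagram at fixed $\Omega_G$ from $\Delta_G<0$ to $\Delta_G>D$, excited states included.

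\textit{Complexity}: Consider the following problem. The input consists of $N'$ rational positions in the plane at least $0.9$ apart, rational $\Omega,\Delta\in[0,3]$, and thresholds with $E_{\rm no}-E_{\rm yes}\ge1/{\rm poly}(N')$. One must decide whether the ground energy of Eq.~\eqref{HR} is at most $E_{\rm yes}$ or at least $E_{\rm no}$. This problem is StoqMA-complete.

To see this, we use Corollaries 1 and 2 of Ref.~\cite{BH2017}. They state that the analogous problem is StoqMA-complete both for two-local stoquastic Hamiltonians and for transverse-field Ising models, with polynomially bounded coefficients. Membership follows because $H_R$ is stoquastic once the sign of $\Omega$ is reversed. For hardness, rescale an Ising instance to the form $H(0)$ and apply the theorem with $\epsilon$ equal to one third of its promise gap. The new thresholds are $E_0+\lambda(E_{\rm yes}+\epsilon)$ and $E_0+\lambda(E_{\rm no}-\epsilon)$. They differ by $\lambda\epsilon$, which is inverse polynomial.

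\section{Discussions and Outlook} \label{Discussion} \noindent
The cost of the construction comes from two opposing demands on the drive. Equation~\eqref{second} requires the gap of a wire to exceed the interactions between wires, and Eq.~\eqref{leak} requires the shifts from virtual atom flips to stay below the simulated energies. Apart from powers of $K$, they read
\begin{equation}
\rho^{-4}\ll\Omega\ll\rho^{-7/2}.
\end{equation}
This window opens only slowly with the wire separation. Our estimates, which we have not optimized, give $N'=O((N/\epsilon)^{95})$ and $1/\lambda=O((N/\epsilon)^{556})$. These numbers are far beyond any experiment, even for the tetrahedron. When only classical ground configurations are wanted, the small arrays of Ref.~\cite{Byun2022} and the quadratic embeddings of Refs.~\cite{Nguyen2023,Liu2026} remain much cheaper.

The theorem also concerns only the coherent Hamiltonian in Eq.~\eqref{HR}. It does not treat Rydberg decay or atomic motion, and it does not supply a global pulse that prepares the initial pattern from unexcited atoms. On a given array, the couplings and transverse fields of the target are fixed, and only $\mu$ is varied. Where local detunings are available, the anchors can be omitted and Eq.~\eqref{delta} applied directly. One geometry then serves all targets with the same $N$ and $\epsilon$. A natural way to lower the cost would be to cancel the second-order shifts of each wire in its wall potential instead of bounding them. Whether $O(N^2)$ atoms can suffice for the quantum Hamiltonian is left open.

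In summary, parallel quantum wires in a plane reproduce the transverse-field Ising Hamiltonian of any weighted graph, in operator norm and at polynomial cost, under a uniform drive and with the full van der Waals interaction. This extends quantum-wire embeddings from classical ground configurations to spectra, amplitudes, and dynamics, and it determines the complexity of the ground-state energy problem for the uniformly driven planar Rydberg array.

\end{document}
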